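\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multiple ergodic averages for distal actions]{Pointwise convergence of multiple ergodic averages for distal actions of countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

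\begin{abstract}
Let $T_1,\dots,T_d$ be commuting measure preserving actions of an arbitrary countable group $\Gamma$, and put $S_i^\gamma=T_1^\gamma\cdots T_i^\gamma$. If all but at most one of the actions $S_i$ are distal, we prove that the average
\[
\sum_{\gamma\in\Gamma}\alpha_k(\gamma)\,f_1(S_1^\gamma x)\cdots f_d(S_d^\gamma x)
\]
converges almost everywhere along tempered F{\o}lner sequences, along rectangles in $\Z^r$ with independent sides, along random walks, and along spheres in free groups. The same holds for actions $S_i$ that generate a nilpotent group.

For commuting $T_i$ we also build a topological model in which almost every diagonal orbit closure carries exactly one joining of the ergodic components. For $\Gamma=\Z$ this uniqueness characterizes distality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pointwise convergence for multiple averages over groups}
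Let $\Gamma$ be a countable group and let $S_1,\dots,S_d$ be measure preserving actions of $\Gamma$ on a standard probability space $(X,\mu)$. For $f_1,\dots,f_d\in L^\infty(\mu)$ and a probability measure $\alpha$ on $\Gamma$, we study the multiple average
\begin{equation}\label{eq:average}
A_\alpha(x)=\sum_{\gamma\in\Gamma}\alpha(\gamma)\,f_1(S_1^\gamma x)f_2(S_2^\gamma x)\cdots f_d(S_d^\gamma x).
\end{equation}
We call the system $(X,\mu,S_1,\dots,S_d)$ \emph{triangular} if $S_i^\gamma=T_1^\gamma\cdots T_i^\gamma$ for commuting measure preserving actions $T_1,\dots,T_d$ of $\Gamma$. We call it \emph{nilpotent} if the transformations $S_i^\gamma$ generate a nilpotent group. When $\Gamma$ is abelian, triangular just means that the $S_i$ commute.

For $\Gamma=\Z$ these averages go back to Furstenberg \cite{F77}. Their norm convergence is due to Tao \cite{Tao} for commuting transformations and to Walsh \cite{Walsh} for nilpotent systems. For triangular systems over amenable groups it is due to Bergelson, McCutcheon and Zhang \cite{BMZ} when $d=2$, and to Zorin-Kranich \cite{ZK} and Austin \cite{A16} in general.

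On the pointwise side, Bourgain \cite{Bou} treated two powers of one transformation. Huang, Shao and Ye \cite{HSY} treated any number of powers of a distal transformation. Donoso and Sun \cite{DS2,DS} extended this to commuting transformations that generate an ergodic distal action. A recent preprint of OpenAI \cite{OAI} treats any number of consecutive powers of a mixing transformation. It uses \cite{HSY} and a companion theorem for three powers of an arbitrary transformation. For polynomial iterates of distinct degrees see \cite{KMPWW}. All these results concern averages over the intervals $[1,N]$ in $\Z$.

In this article we extend the distal theorem of Donoso and Sun \cite[Theorem 1.3]{DS} to all countable groups and to a wide class of averaging methods.

A function is \emph{distal for $S_i$} if it is measurable with respect to a distal factor of $(X,\mu,S_i)$ (Definition \ref{def:distal}). A probability measure $\rho$ on $\Gamma$ is \emph{generating} if its support generates $\Gamma$. A sequence $(\alpha_k)$ of probability measures is \emph{asymptotically $\rho$-stationary} if $\|\rho*\alpha_k-\alpha_k\|_1\to0$, and \emph{asymptotically stationary} if this holds for some generating $\rho$. It is \emph{pointwise ergodic} if, for every measure preserving action and every bounded $h$, the averages $\sum_\gamma\alpha_k(\gamma)h(\gamma z)$ converge a.e.\ to the conditional expectation of $h$ on the invariant sets.

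\begin{thm}\label{thm:main}
Let $\Gamma$ be a countable group and let $(X,\mu,S_1,\dots,S_d)$ be a triangular or nilpotent system. Let $f_1,\dots,f_d\in L^\infty(\mu)$, and suppose that $f_i$ is distal for $S_i$ for all but at most one $i$. Then there is $L\in L^\infty(\mu)$ such that $A_{\alpha_k}\to L$ a.e.\ for every asymptotically stationary, pointwise ergodic sequence $(\alpha_k)$. Moreover, \eqref{eq:average} converges a.e.\ to $L$ in each of the following cases.
\begin{enumerate}
\item $\Gamma$ is amenable, and we average over a tempered left F{\o}lner sequence.
\item $\Gamma=\Z^r$, and we average over $[1,N_1]\times\dots\times[1,N_r]$ as $\min_lN_l\to\infty$.
\item $\Gamma$ is arbitrary, $\rho$ is generating, and $\alpha_k=\frac1k\sum_{n<k}\rho^{*n}$. If $\rho$ is symmetric and $\rho(e)>0$, we may also take $\alpha_k=\rho^{*k}$.
\item $\Gamma$ is free of finite rank $r\ge2$ and $\alpha_k=\frac12(\chi_k+\chi_{k+1})$, where $\chi_k$ is the uniform measure on the reduced words of length $k$.
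\end{enumerate}
\end{thm}

If the group generated by all the actions acts distally, as assumed in \cite{DS}, then every function is distal for every $S_i$. Theorem \ref{thm:main} asks for less. Each action is considered separately, one function is unrestricted, and ergodicity is not assumed. Case (2) is an instance of the multi-parameter form of the Furstenberg--Bergelson--Leibman conjecture, as stated in \cite[Section 1.2]{Song}. When $\Gamma$ is nilpotent, the theorem also covers the product $f_1(T_1^\gamma x)\cdots f_d(T_d^\gamma x)$ for commuting actions $T_i$.

\subsection{Unique joinings on diagonal orbit closures}
For triangular systems, the convergence reflects a statement in which no averaging method appears. Let $\mu_{i,x}$ be the ergodic component of $(X,\mu,S_i)$ at $x$. When $X$ is a compact metric space and the actions are continuous, put
\[
O(x)=\overline{\{(S_1^\gamma x,\dots,S_d^\gamma x):\gamma\in\Gamma\}}\subseteq X^d .
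\]

\begin{thm}\label{thm:model}
Let $\Gamma$ be a countable group and let $(X,\mu,S_1,\dots,S_d)$ be triangular. Let $\pi_i\colon(X,\mu,S_i)\to Z_i$ be factor maps, with all but at most one of the $Z_i$ distal. Then the system has a topological model in which the following holds for a.e.\ $x$. Exactly one invariant measure $\lambda_x$ on $Z_1\times\dots\times Z_d$ is the image of a coupling of $\mu_{1,x},\dots,\mu_{d,x}$ carried by $O(x)$. This measure is ergodic.

In particular, if all but at most one of the $S_i$ are distal, there is a model in which $O(x)$ carries exactly one joining of $\mu_{1,x},\dots,\mu_{d,x}$, for a.e.\ $x$.
\end{thm}

In the last situation, take any asymptotically stationary sequence along which $x$ equidistributes for each $S_i$ separately. By Theorem \ref{thm:model} and Lemma \ref{lem:stiff}, it also equidistributes $(x,\dots,x)$. One null set serves for all sequences, so the sequence may depend on $x$. The ergodicity of $\lambda_x$ is the counterpart of \cite[Theorem 1.2]{DS}.

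Can distality be removed from Theorem \ref{thm:model}, or at least weakened? It cannot, already for two commuting transformations.

\begin{thm}\label{thm:converse}
Let $(Z,\nu,T)$ be an ergodic $\Z$-system that is not distal. There are commuting ergodic transformations $S_1,S_2$ of a space $(X,\mu)$ and factor maps $\pi_i\colon(X,\mu,S_i)\to(Z,\nu,T)$ with the following property. In every topological model, for a.e.\ $x$, the set $O(x)$ carries two joinings of $(X,\mu,S_1)$ and $(X,\mu,S_2)$ with different images on $Z\times Z$.
\end{thm}

Nor can nilpotent be replaced by solvable in Theorem \ref{thm:main}, even when the whole group acts distally (Proposition \ref{prop:solvable}).

The statement one would most like is Theorem \ref{thm:main}(1) without distality, and with polynomial iterates in the nilpotent case. We do not prove it. Theorem \ref{thm:converse} shows that it cannot be reached through uniqueness of joinings on $O(x)$, but does not contradict it. We also do not treat $f_1(T_1^\gamma x)\cdots f_d(T_d^\gamma x)$ for non-nilpotent $\Gamma$.

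\subsection{Methods and paper organization}
We follow the two steps of \cite{HSY,DS}: (a) prove convergence when the last function is measurable with respect to a suitable factor; (b) lift it through a distal extension, using the ergodicity of the expected limit. Step (b) is a form of Furstenberg's unique ergodicity argument for skew products \cite{F61}.

In \cite{DS}, step (a) and the ergodicity come from sated and magic extensions. Our argument uses neither of these, nor any norm convergence theorem for multiple averages. The factor is a quasifactor, in the sense of Glasner \cite{Gla}, of the Furstenberg coupling. We recover it from independent samples, which live on systems of lower complexity. This reduction is Walsh's \cite{Walsh}, in the coupling form given by Austin \cite{A15}. The new ingredient is the induction hypothesis (Definition \ref{def:determined}). It asserts convergence along all sequences, even point-dependent ones, that satisfy countably many single ergodic theorems. It is strong enough to force ergodicity of the limit.

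Section \ref{sec:prelim} fixes notation, and Section \ref{sec:couplings} collects facts about couplings with distal systems. Theorem \ref{thm:main} is proved in Section \ref{sec:pointwise}, Theorem \ref{thm:model} in Section \ref{sec:model}, and Theorem \ref{thm:converse} in Section \ref{sec:examples}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Measure preserving systems and topological models}
All probability spaces are standard. A \emph{$\Gamma$-system} is a measure preserving action of $\Gamma$. A \emph{$\Gamma$-space} is a compact metric space $Z$ on which $\Gamma$ acts by homeomorphisms. The set $M(Z)$ of its Borel probability measures, with the weak$^*$ topology, is again a $\Gamma$-space. Products carry the diagonal action. A \emph{coupling} is a probability measure on a product with prescribed marginals, and a \emph{joining} is an invariant coupling.

A \emph{topological model} of an action of a countable group $G$ is an isomorphic action on a $G$-space. A model of $(X,\mu,S_1,\dots,S_d)$ means a model for the group generated by all the $S_i^\gamma$. Any countable family of bounded functions can be made continuous in a model with full support. To see this, take the spectrum of a separable, invariant, unital $C^*$-subalgebra of $L^\infty$ that contains the family and is dense in $L^2$. In particular, factor maps from $(X,\mu,S_i)$ to $\Gamma$-spaces may be assumed continuous and equivariant everywhere.

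\subsection{Stationary measures and generic sequences}
For a measure $\kappa$ on a $\Gamma$-space we write $\alpha*\kappa=\sum_\gamma\alpha(\gamma)\,\gamma\kappa$. It is \emph{$\rho$-stationary} if $\rho*\kappa=\kappa$. If $(\alpha_k)$ is asymptotically $\rho$-stationary, then every limit point of $\alpha_k*\kappa$ is $\rho$-stationary. For a unitary representation $\tau$ and a generating $\rho$, strict convexity of the norm gives
\begin{equation}\label{eq:convex}
\sum_\gamma\rho(\gamma)\tau(\gamma)v=v\quad\Longrightarrow\quad\tau(\gamma)v=v\ \text{ for all }\gamma\in\Gamma.
\end{equation}

We fix a generating measure $\rho_0$ once and for all, and put
\[
\beta_N=\frac1N\sum_{n=0}^{N-1}\rho_0^{*n}.
\]
Let $\nu$ be an invariant measure on a $\Gamma$-space $Z$. We write $z\mapsto\nu_z$ for its ergodic decomposition, chosen constant on orbits. A sequence $(\alpha_k)$ is \emph{generic at $z$} if $\alpha_k*\delta_z\to\nu_z$. By the random ergodic theorem \cite{Kak}, $(\beta_N)$ is generic at $\nu$-a.e.\ $z$.

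\begin{lem}\label{lem:approx}
\begin{enumerate}
\item Every probability measure carried by the orbit closure of $z$ is the limit of $\alpha_k*\delta_z$ for some sequence $(\alpha_k)$.
\item Let $z_j$ be countably many points of $\Gamma$-spaces. Suppose that each $\alpha_k*\delta_{z_j}$ converges to a $\rho_0$-stationary measure. Then some asymptotically $\rho_0$-stationary sequence gives the same limits.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), finitely supported measures on the orbit are dense among the probability measures on its closure. For (2), the sequence $(\beta_N*\alpha_k)_k$ gives the same limits for each fixed $N$. So does $(\beta_{N_k}*\alpha_k)_k$ if $N_k\to\infty$ slowly enough. This sequence is asymptotically $\rho_0$-stationary because $\|\rho_0*\beta_N-\beta_N\|_1\le2/N$.
\end{proof}

\subsection{Distal systems}
Let $(Z,\nu)$ be a $\Gamma$-system and $\cB$ an invariant $\sigma$-algebra. A bounded Borel map $\xi\colon Z\to\mathbb C^m$ is an \emph{eigenfunction over $\cB$} if
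\begin{equation}\label{eq:eigen}
\xi(\gamma z)=U(\gamma,z)\xi(z)\quad\text{a.e., for every }\gamma\in\Gamma,
\end{equation}
where $U$ is a $\cB$-measurable cocycle of unitary matrices.

\begin{defn}\label{def:distal}
The system $(Z,\nu)$ is \emph{distal} if there are a countable ordinal $\eta$ and invariant $\sigma$-algebras $(\cB_\theta)_{\theta\le\eta}$ such that, modulo null sets:
\begin{enumerate}
\item $\cB_0$ is trivial and $\cB_\eta$ is the full $\sigma$-algebra;
\item $\cB_{\theta+1}$ is generated by $\cB_\theta$ and countably many eigenfunctions over $\cB_\theta$;
\item at a limit ordinal, $\cB_\theta$ is generated by its predecessors.
\end{enumerate}
We call $(\cB_\theta)$ a \emph{tower}. A factor map is called distal if its target is distal.
\end{defn}

Ergodicity is not required, and a trivial action is distal. For ergodic systems this is equivalent to the definition by isometric extensions used in \cite{DS}; see \cite{Zim,Gla}.

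Three facts follow directly from the definition. First, distality is preserved when an action is composed with a group homomorphism. Second, a joining of finitely many distal systems is distal, by concatenating towers. Third, almost every ergodic component of a distal system is distal, since a tower is described by countably many a.e.\ identities.

\begin{rem}\label{rem:moments}
Conjugates and tensor products of eigenfunctions over $\cB_\theta$ are again such eigenfunctions. Let $\kappa,\kappa'$ be measures on a product space, both with marginal $\nu$ on $Z$, that agree on a $\sigma$-algebra $\cC\supseteq\cB_\theta$. Suppose that $\E_\kappa(\xi\mid\cC)=\E_{\kappa'}(\xi\mid\cC)$ for every eigenfunction $\xi$ over $\cB_\theta$. Then all joint conditional moments of eigenfunctions agree, so $\kappa=\kappa'$ on $\cC\vee\cB_{\theta+1}$. In the transfinite inductions below we treat only successor ordinals. Limit ordinals follow from the monotone class theorem.
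\end{rem}

We use the Furstenberg--Zimmer theorem in the following form. See \cite{Zim} for ergodic actions and \cite{EHK} for general ones.

\begin{thm}[Furstenberg--Zimmer]\label{thm:FZ}
Every $\Gamma$-system $(Z,\nu)$ has a distal factor $\varphi\colon Z\to D$ such that every invariant function on the relatively independent square $\nu\times_D\nu$ is a function on $D$.
\end{thm}

In \cite{EHK} the tower is built from invariant modules of finite rank. Orthonormal bases of these modules, taken on the invariant sets where the rank is constant, satisfy \eqref{eq:eigen}. They become bounded after restriction to the invariant sets $\{|\xi|\le n\}$.

\section{Couplings with distal systems}\label{sec:couplings}

The lemmas of this section are variants of classical results. We prove them in the form we need.

\subsection{Invariance of limit couplings}
The first lemma takes the place of amenability. It is a stiffness property in the sense of Furstenberg \cite{F98}.

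\begin{lem}\label{lem:stiff}
Consider finitely many $\Gamma$-systems, all but at most one of them distal. If $\rho$ is generating, then every $\rho$-stationary coupling $\kappa$ of them is a joining.
\end{lem}

\begin{proof}
Adding one coordinate at a time, it suffices to treat a coupling of a system $(W,\cW)$ with a distal system $Z$. Take a tower for $Z$ and put $\cC_\theta=\cW\vee\cB_\theta$. Every $\gamma\kappa$ is a coupling of the same two systems. We show by induction that $\gamma\kappa=\kappa$ on $\cC_\theta$ for all $\gamma$. This holds for $\theta=0$.

Assume it for $\theta$, and let $\xi$ be an eigenfunction over $\cB_\theta$ with cocycle $U$. The formula
\[
(\tau(\gamma)v)(\gamma w,\gamma z)=U(\gamma,z)v(w,z)
\]
defines a unitary representation on $L^2(\cC_\theta,\kappa;\mathbb C^m)$. By \eqref{eq:eigen},
\begin{equation}\label{eq:transport}
\E_{\gamma\kappa}(\xi\mid\cC_\theta)=\tau(\gamma)\,\E_\kappa(\xi\mid\cC_\theta).
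\end{equation}
Since all the $\gamma\kappa$ agree on $\cC_\theta$, stationarity shows that $v=\E_\kappa(\xi\mid\cC_\theta)$ satisfies $\sum\rho(\gamma)\tau(\gamma)v=v$. By \eqref{eq:convex}, the expression \eqref{eq:transport} does not depend on $\gamma$. Remark \ref{rem:moments} completes the step.
\end{proof}

Spherical averages need a variant.

\begin{lem}\label{lem:spheres}
Let $\Gamma$ be free of rank $r\ge2$, and put $p=1/(2r)$ and $q=1-p$. Let $(\kappa_j)_{j\in\Z}$ be couplings of systems as in Lemma \ref{lem:stiff}. Suppose that
\[
\chi_1*\kappa_j=p\kappa_{j-1}+q\kappa_{j+1}\quad(j\in\Z),\qquad
\Bigl\|\sum_{j=0}^{2J-1}(-1)^j\kappa_j\Bigr\|\le1\quad(J\ge1),
\]
where the norm is total variation. Then all the $\kappa_j$ are equal to one joining.
\end{lem}

\begin{proof}
We run the same induction. Assume that all the $\kappa_j$ agree and are invariant on $\cC_\theta$. The vectors $v_j=\E_{\kappa_j}(\xi\mid\cC_\theta)$ form a bounded sequence. By \eqref{eq:transport},
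\[
Bv_j=pv_{j-1}+qv_{j+1},
\]
where $B=\sum\chi_1(\gamma)\tau(\gamma)$ is a self-adjoint contraction.

For real $|s|<1$, both roots of $qz^2-sz+p$ lie in the open unit disc. Hence the powers of the transfer matrix of this recursion tend to $0$, uniformly for $s$ in compact subsets of $(-1,1)$. Express $(v_j,v_{j+1})$ in terms of $(v_{j-n},v_{j-n+1})$ and let $n\to\infty$. This shows that $v_j$ has no spectral component in $(-1,1)$.

For $s=\pm1$ the roots are $\pm1$ and $\pm p/q$. Boundedness as $j\to-\infty$ therefore gives $v_j=v+(-1)^jv'$ with $Bv=v$. The second hypothesis gives $2J\|v'\|_1\le\sup|\xi|$ for all $J$, so $v'=0$. We conclude by \eqref{eq:convex} and Remark \ref{rem:moments}.
\end{proof}

\subsection{Uniqueness of lifts}

\begin{lem}\label{lem:unique}
Let $\lambda$ be an ergodic invariant measure on a product $W\times Y\times Z$ of $\Gamma$-spaces. Suppose that its marginal on $Z$ is distal, and that the coordinates $w$ and $z$ are conditionally independent given $y$. If an invariant measure $\kappa$ has the same marginals as $\lambda$ on $W\times Y$ and on $Y\times Z$, then $\kappa=\lambda$.
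\end{lem}

\begin{proof}
Let $\cW,\cY$ be the $\sigma$-algebras of the first two coordinates. Take a tower for $Z$, and put $\cY_\theta=\cY\vee\cB_\theta$ and $\cC_\theta=\cW\vee\cY_\theta$. The two measures agree on $\cC_0$. Assume that they agree on $\cC_\theta$.

Let $\xi$ be an eigenfunction over $\cB_\theta$. Using the common marginal on $Y\times Z$, define
\[
\xi'=\xi-\E(\xi\mid\cY_\theta),\qquad C=\E(\xi'\xi'^*\mid\cY_\theta).
\]
Conditional independence gives $\E_\lambda(\xi'\mid\cC_\theta)=0$ and $\E_\lambda(\xi'\xi'^*\mid\cC_\theta)=C$. By Remark \ref{rem:moments}, it suffices to show that $v=\E_\kappa(\xi'\mid\cC_\theta)$ vanishes.

Both $\xi'$ and $v$ satisfy \eqref{eq:eigen} with the cocycle of $\xi$. For $v$ this holds $\kappa$-a.e., and hence $\lambda$-a.e., since it is an identity between $\cC_\theta$-measurable functions. Thus $v^*\xi'$ is an invariant function for $\lambda$ with integral $0$. By ergodicity it vanishes $\lambda$-a.e., and so
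\[
v^*Cv=\E_\lambda(|v^*\xi'|^2\mid\cC_\theta)=0.
\]
Hence $v=Qv$, where $Q$ is the $\cY_\theta$-measurable orthogonal projection onto $\ker C$. On the other hand, $\E|Q\xi'|^2=\E\operatorname{tr}(QC)=0$ for the common marginal on $Y\times Z$. Therefore $v=\E_\kappa(Q\xi'\mid\cC_\theta)=0$.
\end{proof}

\begin{lem}\label{lem:wm}
Let $\varphi\colon(Z,\nu)\to D$ be as in Theorem \ref{thm:FZ}. For a.e.\ $z$, in every joining of $(Z,\nu_z)$ with a distal system $W$, the two coordinates are conditionally independent given $D$.
\end{lem}

\begin{proof}
The measures $\nu_z\times_D\nu_z$ are the ergodic components of $\nu\times_D\nu$. Fix $z$ for which this measure is ergodic, and fix a joining. Let $\cZ,\cD$ be the $\sigma$-algebras of $Z$ and $D$, and take a tower for $W$. Assume inductively that $\cZ$ and $\cB_\theta$ are conditionally independent given $\cD$, and put $\cE=\cD\vee\cB_\theta$.

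We claim that for $v,v'\in L^2(\cZ\vee\cB_\theta)$ with $\E(v\mid\cE)=0$,
\begin{equation}\label{eq:wm}
\sum_\gamma\beta_N(\gamma)\,\bigl\|\E\bigl((v\circ\gamma)\,\overline{v'}\mid\cE\bigr)\bigr\|_1\longrightarrow0 .
\end{equation}
By density we may take $v=fb$ and $v'=f'b'$. Here $f,f'$ are bounded and $\cZ$-measurable, $\E(f\mid\cD)=0$, and $b,b'$ are $\cB_\theta$-measurable and bounded by $1$. The square of the norm in \eqref{eq:wm} is then at most
\[
\bigl\|\E\bigl((f\circ\gamma)\,\overline{f'}\mid\cD\bigr)\bigr\|_2^2
=\bigl\langle(f\otimes\bar f)\circ\gamma,\ f'\otimes\overline{f'}\bigr\rangle_{L^2(\nu_z\times_D\nu_z)} .
\]
The function $f\otimes\bar f$ has integral $0$, so the mean ergodic theorem gives \eqref{eq:wm}.

Let $\xi$ be an eigenfunction over $\cB_\theta$, and put $v=\E(\xi\mid\cZ\vee\cB_\theta)-\E(\xi\mid\cE)$. This vector satisfies \eqref{eq:eigen}, so
\[
\E((v\circ\gamma)v^*\mid\cE)=U(\gamma,\cdot)\,\E(vv^*\mid\cE).
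\]
The Hilbert--Schmidt norm of this matrix does not depend on $\gamma$. Applying \eqref{eq:wm} to its entries gives $v=0$. As in Remark \ref{rem:moments}, $\cZ$ and $\cB_{\theta+1}$ are conditionally independent given $\cE$. With the induction hypothesis, they are conditionally independent given $\cD$.
\end{proof}

\section{Pointwise convergence of multiple averages}\label{sec:pointwise}

This section proves Theorem \ref{thm:main}. We regard a system as an action of a countable group $G$ on $(X,\mu)$, together with homomorphisms $S_i\colon\Gamma\to G$. In the triangular case we take $G=\Gamma^d$.

A \emph{tuple} is a list $\pi=(\pi_1,\dots,\pi_d)$ of factor maps $\pi_i\colon(X,\mu,S_i)\to Z_i$ to $\Gamma$-spaces. We view it as one map from $X$ to $Z_1\times\dots\times Z_d$. If $f_i=h_i\circ\pi_i$, then
\begin{equation}\label{eq:empirical}
A_\alpha(x)=\int h_1\otimes\dots\otimes h_d\ d(\alpha*\delta_{\pi(x)}).
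\end{equation}

\subsection{Determined tuples}
Let $(\Omega,P)$ be a probability space with a measure preserving map $\omega\mapsto x=x(\omega)$ onto $(X,\mu)$. No group is assumed to act on $\Omega$. A \emph{process} is a Borel map $\zeta$ from $\Omega$ to a $\Gamma$-space whose law is invariant. Genericity at $\zeta(\omega)$, and the notation $\nu_{\zeta(\omega)}$, refer to this law. The process is \emph{attached to $S_i$} if the law of $(x,\zeta)$ is invariant under $S_i^\gamma\times\gamma$ for every $\gamma$. For example, each factor map of $(X,\mu,S_i)$ is a process attached to $S_i$.

Given a countable list of processes $\zeta_j$, a sequence $(\alpha_k)$ is \emph{admissible at $\omega$} if it is asymptotically $\rho_0$-stationary and generic at every $\zeta_j(\omega)$.

\begin{defn}\label{def:determined}
A tuple $\pi$ is \emph{determined} if there are such a space $\Omega$ and a countable list of processes with the following property. For a.e.\ $\omega$, the measures $\alpha_k*\delta_{\pi(x)}$ converge for every sequence admissible at $\omega$. The tuple is \emph{strongly determined} if, in addition, each process can be taken attached to one of the $S_i$.
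\end{defn}

Adding countably many processes preserves the convergence property, and we always include the $\pi_i$ in the list. The sequence $(\beta_N)$ is admissible at a.e.\ $\omega$, and two admissible sequences can be interleaved. Hence all admissible sequences give the same limit,
\begin{equation}\label{eq:lambda}
\lambda_x=\lim_{N\to\infty}\beta_N*\delta_{\pi(x)},
\end{equation}
which is a measurable function of $x$ alone.

\begin{thm}\label{thm:determined}
In a triangular or nilpotent system, every tuple with at most one non-distal entry is determined. In a triangular system it is strongly determined.
\end{thm}

We begin with the ergodicity of the limit.

\begin{lem}\label{lem:ergodic}
If a determined tuple has at most one non-distal entry, then $\lambda_x$ is invariant and ergodic for a.e.\ $x$.
\end{lem}

\begin{proof}
The measure $\lambda_x$ is a $\rho_0$-stationary coupling of the $\nu_{\pi_i(x)}$, so it is invariant by Lemma \ref{lem:stiff}.

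Fix a typical $\omega$, and consider the point $\zeta(\omega)=(\zeta_j(\omega))_j$ in the product of all the target spaces. Let $\Theta$ be a limit point of $\beta_N*\delta_{\zeta(\omega)}$. It is $\rho_0$-stationary and is carried by the orbit closure of $\zeta(\omega)$. Its marginals are the $\nu_{\zeta_j(\omega)}$, and it projects to $\lambda_x$.

Let $E\subseteq Z_1\times\dots\times Z_d$ be an invariant Borel set with $\lambda_x(E)>0$. Let $\Theta_E$ be $\Theta$ conditioned on the preimage of $E$; it is again $\rho_0$-stationary. Its $j$-th marginal is stationary and has a bounded density with respect to the ergodic measure $\nu_{\zeta_j(\omega)}$. By \eqref{eq:convex}, that density equals $1$.

Lemma \ref{lem:approx} now gives a sequence admissible at $\omega$ along which $\alpha_k*\delta_{\zeta(\omega)}\to\Theta_E$. Hence $\Theta_E$ also projects to $\lambda_x$, and $\lambda_x(E)=1$.
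\end{proof}

\subsection{The Furstenberg coupling and the reduced systems}
Let $d\ge2$, and let $X$ be a topological model for $G$ in which the $\pi_i$ are continuous. Write $S_0$ for the trivial homomorphism, and fix a nonprincipal ultrafilter $\cU$ on $\mathbb N$. The \emph{Furstenberg coupling} is the measure
\[
\mu^F=\lim_{N\to\cU}\sum_{a\in\Gamma}\beta_N(a)\int\delta_{(x,S_1^ax,\dots,S_d^ax)}\,d\mu(x)
\]
on $X^{d+1}$. We denote its coordinates by $(x_0,x_1,\dots,x_{d-1},y)$.

Fix $J\ge1$. The maps $\Gamma^J\to G$ form a group under pointwise multiplication, and we identify $G$ with the constant maps. Let $G^{(J)}$ be the countable subgroup generated by $G$ and the maps
\[
c_{i,j}(a_1,\dots,a_J)=S_i^{a_j}(S_d^{a_j})^{-1}\qquad(0\le i<d,\ 1\le j\le J).
\]
Put also $c_{i,0}=e$. This group acts on the compact space $X^{(J)}$ of all maps $u\colon G^{(J)}\to X$ by $(gu)(h)=u(hg)$. For $1\le i<d$ and $0\le j\le J$, define
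\begin{equation}\label{eq:reduced}
S_{i,j}^\gamma=c_{i,j}^{-1}S_i^\gamma c_{i,j},\qquad\pi_{i,j}(u)=\pi_i(u(c_{i,j})).
\end{equation}

\begin{lem}\label{lem:reduced}
There is a $G^{(J)}$-invariant probability measure $\mu^{(J)}$ on $X^{(J)}$ such that:
\begin{enumerate}
\item $u\mapsto u(e)$ is a factor map onto $(X,\mu)$ for the action of $G$, and $\pi_{i,j}$ is a factor map from $(X^{(J)},\mu^{(J)},S_{i,j})$ onto $(Z_i,(\pi_i)_*\mu)$;
\item given $u(e)=y$, the vectors $(u(c_{0,j}),\dots,u(c_{d-1,j}))$, $1\le j\le J$, are independent, and each has the conditional law of $(x_0,\dots,x_{d-1})$ given $y$ under $\mu^F$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\mathbf a\in\Gamma^J$ define $\iota_{\mathbf a}\colon X\to X^{(J)}$ by $\iota_{\mathbf a}(y)(h)=h(\mathbf a)y$. Then $g\,\iota_{\mathbf a}(y)=\iota_{\mathbf a}(g(\mathbf a)y)$, so $(\iota_{\mathbf a})_*\mu$ is $G^{(J)}$-invariant. So is the iterated limit
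\[
\mu^{(J)}=\lim_{N_1\to\cU}\cdots\lim_{N_J\to\cU}\ \sum_{\mathbf a}\beta_{N_1}(a_1)\cdots\beta_{N_J}(a_J)\,(\iota_{\mathbf a})_*\mu .
\]
Every coordinate has law $\mu$. The closed conditions $u(gh)=g\,u(h)$, for $g\in G$ and $h\in G^{(J)}$, hold almost surely. In particular,
\[
(S_{i,j}^\gamma u)(c_{i,j})=u(S_i^\gamma c_{i,j})=S_i^\gamma u(c_{i,j}).
\]
This proves (1).

For $F\in C(X^d)$ put
\[
D_NF(y)=\sum_a\beta_N(a)\,F\bigl(S_0^a(S_d^a)^{-1}y,\dots,S_{d-1}^a(S_d^a)^{-1}y\bigr).
\]
The substitution $y=S_d^ax$ shows that $D_NF\to\E_{\mu^F}(F\mid y)$ along $\cU$, in the weak$^*$ topology of $L^\infty(\mu)$. For $h\in C(X)$ and $F_1,\dots,F_J\in C(X^d)$, we take the limits one at a time and obtain
\begin{align*}
&\int h(u(e))\prod_{j=1}^JF_j\bigl(u(c_{0,j}),\dots,u(c_{d-1,j})\bigr)\,d\mu^{(J)}(u)\\
&\qquad=\lim_{N_1\to\cU}\cdots\lim_{N_J\to\cU}\int h\prod_{j=1}^JD_{N_j}F_j\,d\mu
=\int h\prod_{j=1}^J\E_{\mu^F}(F_j\mid y)\,d\mu .
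\end{align*}
This proves (2).
\end{proof}

We call $(X^{(J)},\mu^{(J)},(S_{i,j}))$ the $J$-th \emph{reduced system}, and write $\pi^{(J)}=(\pi_{i,j})$ for its tuple.

\subsection{The inductive step}

\begin{prop}\label{prop:step}
Let $\pi_1,\dots,\pi_d$ be distal. If $\pi^{(J)}$ is determined for every $J$, then $\pi$ is determined. If moreover $S_{i,j}=S_i$ for all $i,j$ and every $\pi^{(J)}$ is strongly determined, then $\pi$ is strongly determined.
\end{prop}

\begin{proof}
Put $W=Z_1\times\dots\times Z_{d-1}$ and $\pi'=(\pi_1,\dots,\pi_{d-1})\colon X\to W$.

\smallskip
\emph{Step 1: a factor of $(X,\mu,S_d)$.}
Let $\Lambda$ be the law of $(x_0,w,y)$ under $\mu^F$, where $w=(\pi_i(x_i))_{1\le i<d}$. Let $\Gamma$ act on $X\times W\times X$ by $\id\times\gamma\times S_d^\gamma$. Then $\Lambda$ is a $\rho_0$-stationary coupling of a trivial action, of $d-1$ distal systems, and of $(X,\mu,S_d)$. By Lemma \ref{lem:stiff} it is invariant.

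Choose an invariant Borel function $t=\Psi(x_0,w,y)\in[0,1]$ that generates the invariant $\sigma$-algebra modulo $\Lambda$. Let $\Gamma$ act on $V=[0,1]\times W$ through the second coordinate, and put $Y=M(V)$. Let $\sigma(y)\in Y$ be the conditional law of $(t,w)$ given $y$. Since $\Lambda$ is invariant,
\[
\sigma(S_d^\gamma y)=\gamma\sigma(y)\quad\text{a.e.}
\]
So $\sigma$ is a factor map of $(X,\mu,S_d)$. By its definition,
\begin{equation}\label{eq:ci}
(t,w)\text{ and }y\text{ are conditionally independent given }\sigma(y)\text{, under }\Lambda.
\end{equation}

\smallskip
\emph{Step 2: the tuple $(\pi',\sigma)$ is determined.}
On $X^{(J)}$ write $x=u(e)$, and for $1\le j\le J$ put
\[
w_j=(\pi_{i,j}(u))_{1\le i<d},\qquad t_j=\Psi(u(c_{0,j}),w_j,x),\qquad
\sigma_J=\frac1J\sum_{j=1}^J\delta_{(t_j,w_j)}\in Y.
\]
By Lemma \ref{lem:reduced}(2), given $x$, the $(t_j,w_j)$ are independent samples from $\sigma(x)$. Since $\sigma$ is equivariant, $(\sigma(x),\sigma_J)$ is a process attached to $S_d$.

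Metrize $Y$ by $\dist(s,s')=\sum_{l\ge1}2^{-l}|s(h_l)-s'(h_l)|$, where $(h_l)$ is dense in the unit ball of $C(V)$. The variance bound for independent samples gives $\E\dist(\sigma(x),\sigma_J)\le J^{-1/2}$.

For each $J$, let $\Omega_J\to X^{(J)}\to X$ carry a list of processes showing that $\pi^{(J)}$ is determined. Let $\Omega$ be the relatively independent product of the probability spaces $\Omega_J$ over $X$. On $\Omega$ we list all of these processes, all the $(\sigma(x),\sigma_J)$, and the factor maps $\pi_1,\dots,\pi_d$, $\sigma$ and $(\sigma,\pi_d)$. Put
\[
\varepsilon_J(\omega)=\int_{Y\times Y}\dist\ d\nu_{(\sigma(x),\sigma_J)} .
\]
Then $\E\varepsilon_J\le J^{-1/2}$, so $\liminf_J\varepsilon_J=0$ a.e.\ by Fatou's lemma.

Fix a typical $\omega$, a sequence $(\alpha_k)$ admissible at $\omega$, and a Lipschitz function $F$ on $W\times Y$. With the numbers $t_j$ fixed, $(\pi'(x),\sigma_J)$ is the image of
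\[
\pi^{(J)}(u)=(\pi'(x),w_1,\dots,w_J)
\]
under a continuous equivariant map. Hence $\sum_\gamma\alpha_k(\gamma)F(\gamma\pi'(x),\gamma\sigma_J)$ converges for every $J$. Genericity at $(\sigma(x),\sigma_J)$ gives
\[
\limsup_{k\to\infty}\sum_\gamma\alpha_k(\gamma)\bigl|F(\gamma\pi'(x),\gamma\sigma(x))-F(\gamma\pi'(x),\gamma\sigma_J)\bigr|
\le\operatorname{Lip}(F)\,\varepsilon_J(\omega).
\]
Since $\liminf_J\varepsilon_J(\omega)=0$, the measures $\alpha_k*\delta_{(\pi'(x),\sigma(x))}$ converge. Call the limit $\bar\lambda_x\in M(W\times Y)$. By Lemma \ref{lem:ergodic}, it is invariant and ergodic.

\smallskip
\emph{Step 3: an ergodic lift.}
Let $m_x=\nu_{(\sigma(x),\pi_d(x))}\in M(Y\times Z_d)$. We claim that for a.e.\ $x$ there is an ergodic invariant measure $\lambda_x^*$ on $W\times Y\times Z_d$ with two properties. Its marginals on $W\times Y$ and $Y\times Z_d$ are $\bar\lambda_x$ and $m_x$. Its first and third coordinates are conditionally independent given the second.

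For $g\in C(X)$, $F\in C(W)$ and bounded Borel $h$ on $X$, we have
\[
\int g\otimes F\otimes h\,d\Lambda
=\lim_{N\to\cU}\int g(x)\sum_a\beta_N(a)F(a\pi'(x))\,h(S_d^ax)\,d\mu(x).
\]
For continuous $h$ this is the definition of $\Lambda$. It extends to Borel $h$ by approximation in $L^1(\mu)$, because the last marginal equals $\mu$ for every $N$.

Let $\Lambda_x$ be the conditional measure of $\Lambda$ given $x_0=x$. In the last display, take $h$ to be a continuous function of $\sigma$ and use \eqref{eq:lambda}. This shows that $(w,\sigma(y))$ has law $\bar\lambda_x$ under $\Lambda_x$. Taking $F=1$ and $h$ a continuous function of $(\sigma,\pi_d)$ shows that $(\sigma(y),\pi_d(y))$ has law $m_x$ under $\Lambda_x$.

The conditional measures $\Lambda^t$ of $\Lambda$ given $\Psi=t$ are invariant and ergodic. The coordinate $x_0$ is invariant, so it is a function $x(t)$ of $t$. Thus $\Lambda_x$ is an average of the $\Lambda^t$ with $x(t)=x$. The measures $\bar\lambda_x$ and $m_x$ are ergodic, and hence extreme among invariant measures. It follows that under almost every $\Lambda^t$, the pairs $(w,\sigma(y))$ and $(\sigma(y),\pi_d(y))$ have laws $\bar\lambda_{x(t)}$ and $m_{x(t)}$.

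By \eqref{eq:ci}, $w$ and $y$ are conditionally independent given $\sigma(y)$ under almost every $\Lambda^t$. For a.e.\ $x$ there is a $t$ with all these properties and with $x(t)=x$. We let $\lambda_x^*$ be the law of $(w,\sigma(y),\pi_d(y))$ under $\Lambda^t$. This proves the claim.

\smallskip
\emph{Step 4: conclusion.}
Fix a typical $\omega$ and a sequence admissible at $\omega$. Let $\kappa$ be a limit point of $\alpha_k*\delta_{(\pi'(x),\sigma(x),\pi_d(x))}$. Its marginal on $W\times Y$ is $\bar\lambda_x$ by Step 2, and its marginal on $Y\times Z_d$ is $m_x$ by genericity.

In particular, $\kappa$ is a stationary coupling of the invariant measure $\bar\lambda_x$ with the distal measure $\nu_{\pi_d(x)}$. By Lemma \ref{lem:stiff} it is invariant, and by Lemma \ref{lem:unique} it equals $\lambda_x^*$. So there is only one limit point, and $\pi$ is determined.

For the last assertion, a process attached to $S_i$ over $X^{(J)}$ is attached to $S_i$ over $X$, because $u\mapsto u(e)$ is $G$-equivariant. The processes added in Step 2 are all attached as well.
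\end{proof}

\subsection{Proof of Theorem \ref{thm:determined}}
Assume first that all the $\pi_i$ are distal. The case $d=1$ is trivial: the list consists of $\pi_1$. If two homomorphisms coincide, we may merge their factor maps into one distal factor map without changing $\pi$.

\smallskip
\emph{Triangular systems.}
Here $c_{i,j}(\mathbf a)=(T_{i+1}^{a_j}\cdots T_d^{a_j})^{-1}$ commutes with $S_i^\gamma$, so $S_{i,j}=S_i$. After merging, each reduced system is triangular with $d-1$ actions. By induction on $d$ and Proposition \ref{prop:step}, $\pi$ is strongly determined.

\smallskip
\emph{Nilpotent systems.}
We use the complexity induction of \cite{Walsh}, which takes a simple form for homomorphisms. Fix $\ell$, and consider all groups $G$ equipped with a series
\[
G=G_1\supseteq\dots\supseteq G_{\ell+1}=\{e\},\qquad[G,G_s]\subseteq G_{s+1}.
\]
Write $S\equiv_sS'$ if two homomorphisms agree modulo $G_s$. After merging, the $S_i$ are distinct. Distinguish one of them, and relabel so that it is $S_d$.

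For $1\le s\le\ell$, let $n_s$ be the number of $\equiv_{s+1}$-classes among those $S_i$ with $S_i\equiv_sS_d$. We induct on $(n_1,\dots,n_\ell)$ in the lexicographic order. If every $n_s$ equals $1$, then $d=1$. Otherwise let $b$ be the largest index with $n_b>1$. Then $S_d$ is alone in its $\equiv_{b+1}$-class, and $S_{i_0}\equiv_bS_d$ for some $i_0<d$.

Give $G^{(J)}$ the series whose $s$-th term consists of its $G_s$-valued elements. For $i<d$, let $s_i\le b$ be the largest $s$ with $S_i\equiv_sS_d$. Then $c_{i,j}$ takes values in $G_{s_i}$, so \eqref{eq:reduced} gives
\[
S_{i,j}\equiv_{s_i+1}S_i .
\]
It follows that $S_{i,j}\equiv_sS_d$ only if $s\le s_i$, and in that case $S_{i,j}\equiv_{s+1}S_i$.

Distinguish $S_{i_0}$ in the reduced system. For $s\le b$, being $\equiv_sS_{i_0}$ is the same as being $\equiv_sS_d$. So no new class is counted at these levels, and none of $n_1,\dots,n_b$ increases. At level $b$ the class of $S_d$ disappears, so $n_b$ decreases. By induction every $\pi^{(J)}$ is determined, and Proposition \ref{prop:step} applies.

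\smallskip
\emph{One unrestricted entry.}
Now let $\pi_j$ be arbitrary and the other entries distal. Let $\varphi\colon Z_j\to D$ be given by Theorem \ref{thm:FZ}, with $D$ a $\Gamma$-space, and put $W=\prod_{i\ne j}Z_i$. The theorem holds for the tuple with $\varphi\circ\pi_j$ in place of $\pi_j$. Add to its list the process $(\pi_j,\varphi\circ\pi_j)$, which is attached to $S_j$.

At a typical $\omega$ and along an admissible sequence, consider the limit points of the empirical measures on $Z_j\times D\times W$. They all have the same marginals on $Z_j\times D$ and on $D\times W$. Each is invariant by Lemma \ref{lem:stiff}, so its marginal on $W$ is distal. By Lemma \ref{lem:wm}, each is the relatively independent joining of its two marginals over $D$. Hence there is only one limit point. \qed

\subsection{Applications to pointwise results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
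Choose a tuple $\pi$ with at most one non-distal entry such that $f_i=h_i\circ\pi_i$ with $h_i$ continuous. By Theorem \ref{thm:determined}, it is determined by a list $(\zeta_j)$. Put
\[
L(x)=\int h_1\otimes\dots\otimes h_d\,d\lambda_x .
\]
Lemma \ref{lem:approx}(2), applied along subsequences, gives the following for a.e.\ $\omega$.
\begin{itemize}
\item[$(*)$] If $(\alpha_k)$ is generic at every $\zeta_j(\omega)$, then every invariant limit point of $\alpha_k*\delta_{\pi(x)}$ equals $\lambda_x$.
\end{itemize}

A pointwise ergodic sequence is generic at every $\zeta_j(\omega)$ for a.e.\ $\omega$. The limit points in $(*)$ are then couplings of the $\nu_{\pi_i(x)}$. If the sequence is also asymptotically stationary, they are invariant by Lemma \ref{lem:stiff}. With \eqref{eq:empirical}, this proves the first assertion.

(1) A left F{\o}lner sequence is asymptotically $\rho$-stationary for every $\rho$. If it is tempered, meaning that $|\bigcup_{j<k}F_j^{-1}F_k|\le C|F_k|$ for all $k$, then it is pointwise ergodic by Lindenstrauss's theorem \cite{Lin}.

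(2) By the theorem of Dunford and Zygmund \cite{Dun,Zyg}, the averages of one bounded function over rectangles converge a.e.\ as $\min_lN_l\to\infty$. So for a.e.\ $\omega$, \emph{every} sequence of rectangles with $\min_lN_l\to\infty$ is admissible at $\omega$.

(3) The Ces\`aro averages are asymptotically $\rho$-stationary, and they are pointwise ergodic by \cite{Kak}. Now let $\rho$ be symmetric with $\rho(e)>0$, and write $\rho=c\delta_e+(1-c)\rho'$ with $0<c<1$. Comparing binomial distributions gives $\|\rho^{*(k+1)}-\rho^{*k}\|_1\to0$. By Rota's theorem \cite{Rota}, the even powers of a self-adjoint Markov operator converge a.e.\ on bounded functions. Here $-1$ is not an eigenvalue, so the even and the odd powers both converge to the invariant projection. Thus $(\rho^{*k})$ is pointwise ergodic.

(4) This sequence is pointwise ergodic by the theorem of Nevo and Stein \cite{NS}. Given a subsequence along which $\alpha_k*\delta_{\pi(x)}$ converges, refine it so that $\kappa_j=\lim\alpha_{k+j}*\delta_{\pi(x)}$ exists for every $j\in\Z$. These limits are couplings of the $\nu_{\pi_i(x)}$. For $k\ge1$,
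\[
\chi_1*\chi_k=p\chi_{k-1}+q\chi_{k+1},\qquad
\sum_{j=0}^{2J-1}(-1)^j\alpha_{k+j}=\tfrac12(\chi_k-\chi_{k+2J}).
\]
So Lemma \ref{lem:spheres} shows that $\kappa_0$ is invariant, and $(*)$ applies.
\end{proof}

\section{Construction of the topological model}\label{sec:model}

Definition \ref{def:determined} involves an auxiliary space $\Omega$. For attached processes, genericity can be tested on $X$ itself.

\begin{proof}[Proof of Theorem \ref{thm:model}]
Take topological models for the $Z_i$. By Theorem \ref{thm:determined}, $\pi$ is strongly determined by a list of processes on a space $(\Omega,P)$. Let $P_x$ be the conditional measure of $P$ given $x$.

For each process $\zeta$ in the list, fix a countable dense set of continuous functions $h$ on its target. For each such pair $(\zeta,h)$ and each $N$, put
\[
r_N(z)=\bigl|(\beta_N*\delta_z)(h)-\nu_z(h)\bigr|,\qquad R_N(x)=\int r_N(\zeta)\,dP_x .
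\]
Suppose that $\zeta$ is attached to $S_i$. Then its conditional law given $x$ is equivariant. Also $r_N(\zeta)\to0$ boundedly and a.e. Hence, for a.e.\ $x$,
\begin{equation}\label{eq:descent}
R_N(S_i^\gamma x)=\int r_N(\gamma\zeta)\,dP_x\quad\text{for all }\gamma,N,
\qquad\text{and}\qquad\lim_{N\to\infty}\int R_N\,d\mu_{i,x}=0 .
\end{equation}
We choose a topological model for $X$ in which the $\pi_i$ and all of these countably many functions $R_N$ are continuous.

Fix a typical $x$. A limit point of $\beta_N*\delta_{(x,\dots,x)}$ is a coupling of the $\mu_{i,x}$ carried by $O(x)$. Its image is $\lambda_x$, which is invariant and ergodic by Lemma \ref{lem:ergodic}.

For uniqueness, let $\Theta$ be any coupling of the $\mu_{i,x}$ on $O(x)$ whose image $\kappa$ is invariant. Apply Lemma \ref{lem:approx}(1) to $\Theta$, and then Lemma \ref{lem:approx}(2) to its marginals and its image. We obtain an asymptotically $\rho_0$-stationary sequence such that
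\[
\sum_\gamma\alpha_k(\gamma)\delta_{S_i^\gamma x}\to\mu_{i,x}\quad(1\le i\le d),\qquad\alpha_k*\delta_{\pi(x)}\to\kappa .
\]
For fixed $N$ we have $\|\beta_N*\alpha_k-\alpha_k\|_1\to0$. Using $\nu_{\gamma z}=\nu_z$, then \eqref{eq:descent}, and then the continuity of $R_N$, we get
\begin{align*}
\limsup_{k\to\infty}\int\bigl|(\alpha_k*\delta_\zeta)(h)-\nu_\zeta(h)\bigr|\,dP_x
&\le\limsup_{k\to\infty}\sum_\gamma\alpha_k(\gamma)\int r_N(\gamma\zeta)\,dP_x\\
&=\limsup_{k\to\infty}\sum_\gamma\alpha_k(\gamma)R_N(S_i^\gamma x)=\int R_N\,d\mu_{i,x}.
\end{align*}
Letting $N\to\infty$ shows that the left side is $0$ for every pair $(\zeta,h)$. By a diagonal argument, a subsequence of $(\alpha_k)$ is admissible at $P_x$-a.e.\ $\omega$. For a.e.\ $x$, the conull set of Definition \ref{def:determined} has full $P_x$-measure. Hence $\kappa=\lambda_x$.

For the last assertion, take the $\pi_i$ to be isomorphisms. For a.e.\ $x$, each $\pi_i$ is injective on an invariant Borel set of full $\mu_{i,x}$-measure. So a coupling of the $\mu_{i,x}$ is determined by its image, and it is invariant exactly when its image is.
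\end{proof}

\section{Necessity of the hypotheses}\label{sec:examples}

\subsection{Non-distal systems}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Let $\varphi\colon Z\to D$ be given by Theorem \ref{thm:FZ}, and let $\nu=\int\nu^s\,d\bar\nu(s)$ be the disintegration over $D$. Since $Z$ is not distal, $\varphi$ is not an isomorphism. Put
\[
X=Z^\Z\times Z^\Z,\qquad\mu=\int(\nu^s)^\Z\times(\nu^s)^\Z\,d\bar\nu(s),
\]
and write $x=(z,z')$. Let $\mathbf T$ apply $T$ in every coordinate. It is ergodic, because relative products of weakly mixing extensions are weakly mixing extensions \cite[Chapter 9]{Gla}. Let $R$ shift the sequence $z$, and let $R'$ shift the sequence $z'$. Define
\[
S_1=\mathbf TR',\qquad S_2=\mathbf TR,\qquad\pi_1(x)=z_0,\qquad\pi_2(x)=z'_0 .
\]
Then $S_1$ and $S_2$ commute, and $\pi_1,\pi_2$ are factor maps with $\varphi\circ\pi_1=\varphi\circ\pi_2$.

We claim that for bounded $f$ and $g$,
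\begin{equation}\label{eq:example}
\frac1N\sum_{n<N}f(S_1^nx)\,g(S_2^nx)\longrightarrow\int\E(f\mid D)\,\E(g\mid D)\,d\bar\nu\quad\text{in }L^2(\mu).
\end{equation}
It suffices to take $f=f_1(z)f_2(z')$ and $g=g_1(z)g_2(z')$, depending on finitely many coordinates. The $n$-th term is then
\[
\bigl[f_1g_2\bigl(\E(f_2\mid D)\E(g_1\mid D)+e_n\bigr)\bigr]\circ\mathbf T^n,
\]
where $e_n=(f_2\circ R'^n)(g_1\circ R^n)-\E(f_2\mid D)\E(g_1\mid D)$.

The function $e_n$ has conditional mean $0$ given $D$, and depends only on $D$ and on coordinates with index near $n$. So the functions $(f_1g_2e_n)\circ\mathbf T^n$ for two indices $n,n'$ are orthogonal once $n$, $n'$ and $|n-n'|$ are large. Their averages therefore tend to $0$. The ergodic theorem for $\mathbf T$ now gives \eqref{eq:example}. Taking $g=1$ or $f=1$ shows that $S_1$ and $S_2$ are ergodic.

Fix any topological model. Along a subsequence, \eqref{eq:example} holds at a.e.\ $x$ for all continuous $f,g$. Hence $O(x)$ contains the support of the joining $\lambda=\mu\times_D\mu$.

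Define a second joining by
\[
\kappa(A\times B)=\int\mu(A\mid\pi_1=z)\,\mu(B\mid\pi_2=z)\,d\nu(z).
\]
If $\lambda(A\times B)=0$, then modulo null sets $A$ and $B$ lie over disjoint subsets of $D$, so $\kappa(A\times B)=0$. Thus the support of $\kappa$ lies in that of $\lambda$, and $O(x)$ carries both joinings. Their images on $Z\times Z$ are $\nu\times_D\nu$ and the diagonal measure. These differ because $\varphi$ is not an isomorphism.
\end{proof}

\subsection{Solvable groups}
The next example is a distal version of the lamplighter counterexample of Bergelson and Leibman \cite{BL}.

\begin{prop}\label{prop:solvable}
There are transformations $S_1,S_2$ that generate a distal action of a solvable group, and a bounded function $f$, such that $\frac1N\sum_{n<N}f(S_1^nx)f(S_2^nx)$ diverges on a set of positive measure.
\end{prop}

\begin{proof}
Put $N_0=1$, $M_j=10^jN_{j-1}$ and $N_j=10^jM_j$. Give Haar measure to
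\[
X=\prod_{j\ge1}\Z/N_j\Z\ \times\ \prod_{j\ge1}(\Z/2\Z)^{10^j}\ \times\ \Z/2\Z ,
\]
and write $x=(b,l,t)$. Representing $b_j$ in $[0,N_j)$, let $k_j(b)=\lfloor b_j/M_j\rfloor$. Define
\[
S_1(b,l,t)=\Bigl(b+1,\ l,\ t+\sum_j\bigl(l_j(k_j(b+1))-l_j(k_j(b))\bigr)\Bigr).
\]
The sum is a.e.\ finite because $\sum1/M_j<\infty$. Let $V$ be the involution that flips the entry $l_j(k_j(b))$ for every $j$, and put $S_2=VS_1V$.

Both transformations belong to the group of maps
\[
(b,l,t)\mapsto(b+c,\ l+\psi(b),\ t+\psi'(b,l)).
\]
This group is solvable. Its countable subgroups act distally, since the characters of the three coordinates give a tower.

For $f(x)=(-1)^t$, telescoping gives
\[
f(S_1^nx)f(S_2^nx)=(-1)^{\#\{j\,:\,k_j(b+n)\ne k_j(b)\}} .
\]
Choose $b$ at random and $n$ uniformly in $[0,N_J)$. For $j\le J$, the event $k_j(b+n)=k_j(b)$ has probability $10^{-j}$. For $j>J$, its complement has probability at most $N_J/M_j\le10^{-j}$. So the product equals $(-1)^J$ with probability at least $8/9$. The integrals of the averages therefore do not converge, and the averages cannot converge a.e.
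\end{proof}

\end{document}
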